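# The sharp upper bound 5/6 for the density of connected sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma recently proved that in a connected graph of order $n$ and minimum degree at least 3, the average order of a connected induced subgraph exceeds $n/2$. We solve the opposite extremal problem, posed by Haslegrave: the average is less than $5n/6$, and the constant is best possible even for cubic graphs. The best previous bound was $0.95831n$. The method also gives the sharp first-order term for large minimum degree, and shows that for large $n$ no tree maximises the average among connected graphs. Finally, the graphs approaching $5/6$ disprove the edge-addition conjecture of Cameron and Mol.

## 1. Introduction

Graphs are finite and simple, and logarithms have base 2. A *connected set* of $G$ is a nonempty vertex set inducing a connected subgraph. For $G$ of order $n$, let $N(G)$ be the number of connected sets, $A(G)$ their average size, and $D(G)=A(G)/n$ the *density*. Let $n_2(G)$ be the number of vertices of degree 2.

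### The main problem

Vince and Wang [11] proved that $1/2\le D<3/4$ for nontrivial trees with no vertex of degree 2. For connected graphs of minimum degree at least 3, Chen and Ma [7] proved $D>1/2$, settling a conjecture of Vince.

The upper bound for graphs remained open. Vince [10] found cubic graphs of density $5/6-o(1)$ and asked whether the density can approach 1. Haslegrave [8] proved $D<0.95831$ for nontrivial connected graphs with no vertex of degree 2; to our knowledge this is the best previous bound. He then asked [8, Section 4]:

* What is the asymptotic maximum density of connected cubic graphs?
* Does the answer change for graphs of minimum degree 3?

We answer both questions.

**Theorem 1.** Every connected graph $G$ of order $n\ge2$ satisfies
$$A(G)<\frac{5n+n_2(G)}6 .$$
The asymptotic maximum density is exactly $5/6$, both for connected cubic graphs and for connected graphs of minimum degree at least 3. In the latter class, the set of possible limits of $D$ as the order tends to infinity is $[1/2,5/6]$.

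### Further results

Haslegrave [8] proved that $D\to1/2$ as the minimum degree tends to infinity. We find the sharp rate of convergence.

**Theorem 2.** Let $\delta\ge4$ and $\varepsilon_\delta=\frac4{\delta+1}+\frac{24}{(\delta+1)(\delta+2)}$. Every connected graph of minimum degree at least $\delta$ has $D\le 1/(2-\varepsilon_\delta)$. There are arbitrarily large connected $\delta$-regular graphs with $D>\frac12+\frac1{\delta+1}$. Thus the asymptotic maximum density is $\frac12+\frac1\delta+O(\delta^{-2})$.

Kroeker, Mol and Oellermann [9] asked which connected graphs of order $n$ maximise $A$. Write $A_{\max}(n)$ for the maximum. Cambie, Wagner and Wang [4] proved that the maximum among trees is $n-2\log n+O(1)$. Trees are not extremal for $3\le n\le9$ [9], but Cambie, Jooken and Wagner [3, Section 1], discussing large $n$, asked whether the extremal graph must be a tree.

For a connected graph $H$ with at least two vertices and a root $o$, let $N(H,o)$ count the connected sets containing $o$. Let $\Delta(H,o)$ be the average number of vertices these sets omit, and put
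$$\kappa=\inf_{(H,o)}\frac{\Delta(H,o)}{\log N(H,o)}.$$

**Theorem 3.** We have $A_{\max}(n)=n-(4\kappa+o(1))\log n$, where
$$\frac4{17}\le4\kappa\le\frac8{3\log 3}<1.683.$$
In particular, no tree is extremal when $n$ is sufficiently large.

We do not determine the numerical value of $\kappa$.

Finally, let $\mu(G)$ be the mean order of the subtrees of $G$, not necessarily induced. Cameron and Mol [5] conjectured that every connected non-complete graph has a non-edge whose addition increases $\mu$. The closest previous result gives graphs with only one such non-edge up to isomorphism [3]. The conjecture is still listed as open in [3, 6], which prove its intended consequence that $K_n$ maximises $\mu$.

**Theorem 4.** For every sufficiently large $m$ there is a connected cubic graph $G_m$ of order $4m$ such that $\mu(G_m+uv)<\mu(G_m)$ for every non-edge $uv$. Hence the Cameron–Mol conjecture is false.

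### Method

The obstacle overcome by Chen and Ma [7] is that deleting vertices destroys the degree condition. They exploit the fact that it fails only next to the deleted vertices: they split at cut vertices, keep compensating terms, and repair a root of degree 2 by adding one vertex. Their argument for 2-connected graphs moves a non-cut vertex of a connected set across its boundary.

Our argument, which loosely resembles these steps, works with the subgraph induced by a *random* connected set. A vertex whose degree has dropped to 2 is repaired by restoring one missing neighbour, and the restored vertex is a non-cut vertex of the new set. Counting these repairs exactly reduces Theorem 1 to an inequality about blocks. A related unweighted double count for dominating sets appears in [2].

Theorems 2 and 3 build on this argument, while Theorem 4 is a separate computation. The only cited results used in proofs are the bound $D>1/2$ of [7] and the tree asymptotics of [4], for the last sentences of Theorems 1 and 3 respectively.

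## 2. Restoring one vertex

Let $G$ be connected of order $n\ge2$, and let $S$ be a uniformly random connected set. Write $d_S(u)$ for the degree of $u\in S$ in $G[S]$. Let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$.

A vertex $v\in S$ is *removable* if $S\setminus\{v\}$ is a connected set. Let $R(S)$ be the set of removable vertices, and $r(S)=|R(S)|$. If $|S|\ge2$, these are the non-cut vertices of $G[S]$. If $|S|=1$, there are none.

Let $p(S)$ count the ordered pairs $(u,v)$ of adjacent vertices of $S$ with $d_S(u)=3$ and $v\in R(S)$. Put $n_2(S)=n_2(G[S])$.

**Lemma 5.** We have
$$\mathbb E\,r(S)\le n-A(G),\qquad \mathbb E\,[n_2(S)-p(S)]\le n_2(G).$$

*Proof.* The map $(S,v)\mapsto(S\cup\{v\},v)$ is a bijection from pairs with $v\in\partial S$ to pairs $(T,v)$ with $T$ connected and $v\in R(T)$. So for every function $w$,
$$\mathbb E\sum_{v\in\partial S}w(S\cup\{v\},v)=\mathbb E\sum_{v\in R(S)}w(S,v).$$
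Taking $w=1$ gives $\mathbb E\,r(S)=\mathbb E|\partial S|\le n-A(G)$.

Next let $w(T,v)$ be the number of neighbours $u\in T$ of $v$ with $d_T(u)=3$. Then
$$\mathbb E\,p(S)=\mathbb E\sum_{u\in S:\ d_S(u)=2}(d_G(u)-2)\ \ge\ \mathbb E\,n_2(S)-n_2(G).\qquad\square$$

## 3. Proof of Theorem 1

For a connected graph $H$, define $r(H)$ and $p(H)$ using its whole vertex set, and put
$$\Phi(H)=5r(H)+n_2(H)-p(H)-|V(H)|.$$

**Lemma 6.** If $H$ is connected with at least two vertices, then $\Phi(H)\ge4$.

*Proof.* Suppose first that $H$ has no cut vertex, and let $h=|V(H)|=r(H)$. If $h\le3$, then $p=0$ and $\Phi\ge4h$. If $h\ge4$, then $p\le3h$ and $\Phi\ge h$.

Now suppose that $H$ has $c\ge1$ cut vertices, so $\Phi=4r+n_2-p-c$. Bridges count as blocks, and we call a block *large* if it has at least three vertices.

For a block $B$, let $t_B\ge1$ and $s_B$ be the numbers of cut vertices and non-cut vertices of $H$ lying in $B$. Let $p_B$ count the pairs $(u,v)$ in the definition of $p$ with $v\in B$. Since $v$ is not a cut vertex, each such pair also has $u\in B$, and $p=\sum_Bp_B$.

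For a cut vertex $x$, let $b_x$ be the number of blocks containing it, and $l_x$ the number of large blocks containing it. Summing degrees in the block–cut-vertex tree gives
$$\sum_B(t_B-2)+\sum_x(b_x-2)=-2.\tag{1}$$
Define
$$\psi(B)=4s_B-p_B+3(t_B-2)-t_B\mathbf 1[B\text{ is large}],$$
$$\chi(x)=3(b_x-2)+l_x+\mathbf 1[d_H(x)=2]-1 .$$
Since $\sum_xl_x=\sum_{B\text{ large}}t_B$, equation (1) gives
$$\Phi-6\ge\sum_B\psi(B)+\sum_x\chi(x).$$
It suffices to show that every summand is nonnegative.

*Cut vertices.* If $b_x\ge3$ or $l_x\ge1$, then $\chi(x)\ge0$. Otherwise $x$ lies in exactly two blocks, both bridges. It then has degree 2, and $\chi(x)=0$.

*Bridges.* If $t_B=2$, then $\psi(B)=0$. If $t_B=1$, then $s_B=1$ and $p_B\le1$, so $\psi(B)\ge4-1-3=0$.

*Large blocks.* Write $s=s_B$ and $t=t_B$, so $s+t\ge3$. We must prove
$$p_B\le4s+2t-6.\tag{2}$$
If $s=0$, then $p_B=0$ and $t\ge3$. If $s=1$, then $t\ge2$ and $p_B\le t\le2t-2$. In both cases (2) holds.

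Let $s\ge2$. A cut vertex of degree 3 has at most two neighbours in $B$, so at most $2t$ pairs have $u$ a cut vertex. We claim that at most $4s-6$ pairs have $u$ a non-cut vertex.

For $s=2,3$, there are at most $s(s-1)=4s-6$ such pairs. Let $s\ge4$. If some non-cut vertex in $B$ has degree other than 3, there are at most $3(s-1)$. Otherwise there are at most $3s-2$: the block is 2-edge-connected, so at least two edges join its $s$ non-cut vertices to its $t$ cut vertices. As $3s-2\le4s-6$, the claim and (2) follow. $\square$

**The upper bound.** A singleton has $\Phi=-1$. Counting vertices and edges gives $N(G)\ge2n-1$, so $\mathbb P(|S|=1)\le2/3$. By Lemmas 6 and 5,
$$0<\tfrac43-\tfrac23\le\mathbb E\,\Phi(G[S])\le5(n-A(G))+n_2(G)-A(G).$$
This is the inequality in Theorem 1.

**Sharpness.** A *bead* of order $q\ge4$ is $K_q$ with one edge deleted. The ends of the deleted edge are its *tips*, and a bead of order 4 is a *diamond*. A *necklace* consists of $m\ge4$ disjoint beads in cyclic order, with an edge from the second tip of each bead to the first tip of the next. If all beads have order $\delta+1$, it is $\delta$-regular.

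Let $G_m$ be the necklace of $m$ diamonds. These are Vince's examples [10]. We include a short calculation that covers other beads as well.

A set *crosses* a bead if it contains both tips and at least one other vertex of the bead. A bead of order $q$ has $w_q=2^{q-2}-1\ge3$ crossing subsets, with mean size
$$\alpha_q=2+\frac{(q-2)2^{q-3}}{2^{q-2}-1}.$$

**Lemma 7.** A necklace with bead orders $q_1,\dots,q_m\le K$ has $A=\sum_i\alpha_{q_i}+O_K(\log m)$.

*Proof.* Let $J$ be the set of beads not crossed by $S$. A path between two beads crosses every intermediate bead on one of the two arcs between them. Hence $J$ is a cyclic interval, possibly empty or everything, and $S$ meets at most two beads of $J$.

Every set crossing all beads is connected, so $N\ge\prod_iw_{q_i}$. Choosing $J$, at most two of its beads, and their intersections with $S$ gives
$$\mathbb P(|J|=j)\le m^3\,4^K\,3^{-j}.$$
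Thus $\mathbb E|J|=O_K(\log m)$. Conditional on a bead being crossed, its intersection with $S$ is uniform among its crossing subsets. The lemma follows. $\square$

Since $\alpha_4=10/3$, the cubic graphs $G_m$ have density tending to $5/6$. Mixing beads of orders 4 and $q$ gives every limit between $\alpha_q/q$ and $5/6$. Also $\alpha_q/q\to1/2$ and $D(K_n)\to1/2$. By [7], no limit is below $1/2$. This completes the proof of Theorem 1. $\square$

## 4. Proof of Theorem 2

We need a degree-by-degree bound on the number of cut vertices, in the spirit of the minimum-degree bounds of Albertson and Berman [1].

**Lemma 8.** A connected graph $H$ with at least two vertices has at most $\sum_x 2/d_H(x)-2$ cut vertices.

*Proof.* Let $b_x$ be the number of blocks containing $x$. The number of blocks equals both $1+\sum_x(b_x-1)$ and $\sum_x\sum_{B\ni x}1/|V(B)|$. Therefore $\sum_x\tau(x)=2$, where
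$$\tau(x)=\sum_{B\ni x}\frac2{|V(B)|}-2(b_x-1).$$
If $b_x=1$, then $\tau(x)\le2/d_H(x)$. If $b_x\ge3$, then $\tau(x)\le2-b_x\le-1$. If $b_x=2$ and $x$ has degrees $d_1,d_2\ge1$ in its two blocks, convexity gives
$$\tau(x)\le\frac2{d_1+1}+\frac2{d_2+1}-2\le\frac2{d_1+d_2}-1.$$
So $\tau(x)\le2/d_H(x)-\mathbf 1[x\text{ is a cut vertex}]$ in every case. Sum over $x$. $\square$

Put
$$\varphi(j)=\frac2{j+1}+\frac6{(j+1)(j+2)}.$$
This function is decreasing, $\varphi(0)>1$, and $\varphi(j)\ge2/j$ for $j\ge1$. By Lemma 8, every connected set, including a singleton, satisfies
$$|S|-r(S)\le\sum_{u\in S}\varphi(d_S(u)).\tag{3}$$

Fix a vertex $u$ and $\delta$ of its neighbours. Let $a_j$ count the connected sets containing $u$ and exactly $j$ of these neighbours. Restoring one missing neighbour gives $(\delta-j)a_j\le(j+1)a_{j+1}$. Thus $a_j/\binom\delta j$ is nondecreasing in $j$. Chebyshev's sum inequality with binomial weights now yields
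$$\mathbb E[\varphi(d_S(u))\mid u\in S]\le2^{-\delta}\sum_{j=0}^\delta\binom\delta j\varphi(j)\le\varepsilon_\delta.$$
The last step uses
$$\frac{\binom\delta j}{j+1}=\frac{\binom{\delta+1}{j+1}}{\delta+1},\qquad
\frac{\binom\delta j}{(j+1)(j+2)}=\frac{\binom{\delta+2}{j+2}}{(\delta+1)(\delta+2)}.$$
Taking expectations in (3) and applying Lemma 5 gives $2A(G)-n\le\varepsilon_\delta A(G)$. Since $\varepsilon_\delta<2$, this proves the upper bound.

The lower bound follows from Lemma 7, since $\alpha_{\delta+1}>(\delta+3)/2$. $\square$

## 5. Proof of Theorem 3

### The construction

Fix $(H,o)$ and let $j=\lceil2\log n/\log N(H,o)\rceil$. Identify the roots of $j$ copies of $H$. The resulting graph has $W=N(H,o)^j\ge n^2$ connected sets containing its root. Take two such graphs and join their roots by a path, making the total order $n$.

Exactly $W^2$ connected sets contain both roots, and they omit $2j\Delta(H,o)$ vertices on average. At most $2nW$ contain exactly one root, and $O(n^2)$ contain neither. Each set omits at most $n$ vertices, so
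$$n-A_{\max}(n)\le2j\Delta(H,o)+O(1).$$
Since $(H,o)$ was arbitrary,
$$n-A_{\max}(n)\le(4\kappa+o(1))\log n.\tag{4}$$

To bound $\kappa$, let $H$ be $G_m$ with one edge between two diamonds deleted, rooted at an end of that edge. At least $3^m$ connected sets contain the root, and at most $16\cdot3^{m-i}$ of them cross exactly $m-i$ diamonds. A crossed diamond omits $2/3$ of a vertex on average. Hence $\Delta(H,o)=2m/3+O(1)$, and $\kappa\le2/(3\log3)$.

### The matching bound

Let $G$ be extremal, with $n$ large. Put $N=N(G)$ and $\Delta=n-A(G)$, so $\Delta=O(\log n)$ by (4). In particular $G$ is not a cycle, since cycles have $A=n/2+O(1)$.

Let $k\ge1$ be the number of vertices of degree other than 2. Theorem 1 gives
$$k<6\Delta.$$
A *thread* is a component of the subgraph induced by the vertices of degree 2. Each thread is a path with two outside neighbours, which may coincide.

**Step 1: the number $\theta$ of threads is at most $8\Delta$.** Given $S$, consider the threads that lie in $S$ and contain no removable vertex. If $|S|\ge2$, every edge incident with such a thread is a bridge of $G[S]$. Viewed as edges between their outside neighbours, these threads form a forest, so there are at most $k$ of them. The same bound is trivial if $|S|=1$.

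Every other thread contains an omitted or a removable vertex. Taking expectations and using Lemma 5 gives $\theta\le k+2\Delta\le8\Delta$.

**Step 2: a thread $P$ with $\ell$ vertices satisfies**
$$\mathbb E|P\setminus S|\ge\frac\ell3\,\mathbb P(P\not\subseteq S).\tag{5}$$
Condition on $P\not\subseteq S$ and on $U=S\setminus P$. If $U\ne\varnothing$, then $U$ is connected, and there are three cases.

* If $U$ contains both outside neighbours, $P\setminus S$ is a uniform nonempty subpath, of mean size $(\ell+2)/3$.
* If $U$ contains one but not the other, $P\setminus S$ is a uniform nonempty segment at a fixed end, of mean size $(\ell+1)/2$.
* If $U$ contains neither, $P\setminus S=P$.

If $U=\varnothing$, then $S$ is a uniform nonempty proper subpath of $P$. Its mean size is $\ell(\ell+4)/(3(\ell+2))\le2\ell/3$. This proves (5).

By (5), the entropy of $S\cap P$ is at most $1+\ell\,\mathbb P(P\not\subseteq S)\le1+3\,\mathbb E|P\setminus S|$. Subadditivity of entropy gives
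$$\log N\le k+\theta+3\Delta\le17\Delta.\tag{6}$$

**Step 3: a longest thread.** Let $P$ be a longest thread. It has $\ell\ge(n-k)/\theta=\Omega(n/\log n)$ vertices. By (5), the number $Z$ of connected sets containing $P$ satisfies
$$Z\ge(1-3\Delta/\ell)N=(1-o(1))N.$$

Let $x,y$ be the outside neighbours of $P$. Let $a$ and $b$ count the connected sets of $G-P$ containing $x$ and $y$, respectively. If $S\supseteq P$, every component of $G[S\setminus P]$ contains $x$ or $y$. Thus $Z\le(a+1)(b+1)\le4ab$.

Each set counted by $a$ can be extended by the first $i$ vertices of $P$, for $0\le i<\ell$. The resulting sets are distinct and omit at least $\ell-i$ vertices. So $\Delta N\ge a\ell^2/2$, and likewise $\Delta N\ge b\ell^2/2$. Multiplying gives $\Delta^2N^2\ge Z\ell^4/16$. Since $Z=(1-o(1))N$, it follows that $Z\ge n^{4-o(1)}$.

Contract $P$ to a root $o$, obtaining a graph $H$. Connected sets containing $o$ correspond to connected sets containing $P$, with the same omitted vertices. Therefore
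$$\Delta\ge\frac ZN\,\Delta(H,o)\ge(1-o(1))\,\kappa\log Z\ge(4\kappa-o(1))\log n.$$
This matches (4). Also (4), (6) and $N\ge n^{4-o(1)}$ give $\kappa\ge1/17$. Finally $4\kappa<2$, so by [4] no tree is extremal for large $n$. $\square$

## 6. Proof of Theorem 4

We show that the subtrees of $G_m+uv$ containing the edge $uv$ omit more vertices, on average, than the subtrees of $G_m$.

Enumerate subgraphs with weight $t^{\text{number of omitted vertices}}$. For a function $h$ with $h(1)>0$, put $\lambda(h)=h'(1)/h(1)$. For an enumerator, this is the mean number of omitted vertices. The operation $\lambda$ turns products into sums, and sums into weighted averages. For functions of $t$, the notation $O(s)$ bounds both the value and the derivative at $t=1$, with absolute constants.

### Diamonds and strings

In a diamond with tips $a,b$, direct counting gives:

| Subgraph | Enumerator |
|---|---|
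| one tree containing $a$ and $b$ | $C=8+2t$ |
| one tree containing $a$ but not $b$ | $M=3t+2t^2+t^3$ |
| two disjoint trees, one containing each tip | $F=8+4t+t^2$ |

Put $L=M+t^4$ and $z=t^4/C$. Then $\lambda(C)=1/5$, $\lambda(L/C)=9/5$ and $\lambda(z)>0$.

A *$k$-string* is a chain of $k$ diamonds, joined as in $G_m$, with an extra *terminal* attached to each end tip. A 0-string is an edge between two terminals. Consider forests in a $k$-string in which every component contains a terminal, and ignore the terminals in the weight. There are four types:

| Type | Enumerator |
|---|---|
| both terminals in one tree | $C^k$ |
| neither terminal present | $C^kz^k$ |
| exactly one specified terminal present | $C^ke_k$ |
| both terminals present, in different trees (*split*) | $C^kf_k$ |

Here $e_0=f_0=1$, and
$$e_k=e_{k-1}+\frac LCz^{k-1},\qquad f_k=f_{k-1}+\frac{F+C+M+Le_{k-1}}C.\tag{7}$$
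To see this, start at a present terminal and consider the far tip of the first diamond. For $e_k$, that tip is either present or absent. For $f_k$, it lies in the first terminal's tree, lies in the other tree, or is absent. These three cases contribute $C^kf_{k-1}$, $(F+C+M)C^{k-1}$ and $LC^{k-1}e_{k-1}$.

Since $z(1)=1/10$, equation (7) gives
$$e_k=O(1),\qquad e_k(1)<2,\qquad\lambda(e_k)\ge0,\qquad f_k=kg+O(1)$$
for a fixed function $g$ with $g(1)>0$. Put $\gamma=\lambda(g)$.

The function $(F+C+M+L)/C$ has value $3.6$ at $t=1$, and $\lambda=31/45>2/3$. Every other term of $f_k-f_{k-1}$ has the form $(L/C)^2z^j$, and also has $\lambda>2/3$. Hence, for $k\ge1$,
$$f_k(1)\ge1+3.6k,\qquad\lambda(f_k)\ge\frac23\cdot\frac{3.6}{4.6}>\frac12.\tag{8}$$

### Subtrees of $G_m$

Fix a diamond. The rest of $G_m$ is an $(m-1)$-string whose terminals are the tips of that diamond.

Subtrees that are split on this string contribute $C^mf_{m-1}$. The other subtrees meeting the fixed diamond contribute $C^m\,O(1)$.

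Subtrees avoiding the fixed diamond and meeting exactly $j\ge2$ diamonds contribute
$$(m-j)(C+M)^2C^{j-2}t^{4(m-j)}.$$
Those meeting just one contribute $(m-1)t^{4(m-1)}$ times a fixed polynomial. Since $z(1)<1$, these terms also sum to $C^m\,O(1)$.

So a subtree of $G_m$ omits on average
$$m/5+\gamma+O(1/m)\tag{9}$$
vertices.

### Subtrees containing a new edge $uv$

If $u,v$ lie in one diamond, they are its tips. The enumerator is then $C^{m-1}(Ff_{m-1}+O(1))$. Its mean exceeds (9) by $6/13-1/5+O(1/m)$, as required.

Otherwise let $u\in D_1$ and $v\in D_2$, for distinct diamonds $D_1,D_2$. They are joined by an $i$-string and a $k$-string, with $i\le k$ and $i+k=m-2$. Call the terminals of the $i$-string *inner tips*, and those of the $k$-string *outer tips*.

Whether forests in these four pieces form a tree together with $uv$ depends only on the forests in $D_1,D_2$ and the types on the two strings. Isolating the case in which the $k$-string is split, we obtain the enumerator
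$$C^m\bigl(f_kQ_i+O(i+1)\bigr).\tag{10}$$
Here $C^{i+2}Q_i$ enumerates the trees within $D_1$, $D_2$, the $i$-string and $uv$ that contain $uv$ and both outer tips.

Consider the restriction of such a tree to $D_1$. It contains $u$ and the outer tip, and each component contains $u$ or the inner tip. So it is one of the following:

* one tree containing the inner tip, enumerated by $C\xi_1$;
* one tree omitting the inner tip, enumerated by $C\eta_1$;
* two trees separating $u$ from the inner tip, enumerated by $C\zeta_1$.

Define $\xi_2,\eta_2,\zeta_2$ likewise using $v$. The table lists these functions, each followed by its value and derivative at 1.

| Position of endpoint | $\xi$ | $\eta$ | $\zeta$ |
|---|---|---|---|
| outer tip | $1$; $(1,\,0)$ | $M/C$; $(0.6,\,0.88)$ | $F/C$; $(1.3,\,0.34)$ |
| not a tip | $(8+t)/C$; $(0.9,\,-0.08)$ | $(3t+t^2)/C$; $(0.4,\,0.42)$ | $(5+t)/C$; $(0.6,\,-0.02)$ |
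| inner tip | $1$; $(1,\,0)$ | $0$ | $0$ |

Requiring the union to be connected and acyclic gives
$$Q_i=\xi_1\xi_2f_i+(\xi_1\eta_2+\eta_1\xi_2)e_i+\eta_1\eta_2z^i+(\zeta_1\xi_2+\xi_1\zeta_2).$$
By the table, the last bracket has value at most $2.6$ and derivative at least $-0.132$. We claim that $\lambda(Q_i)\ge1/30$.

*Case $i=0$.* The other terms sum to $(\xi_1+\eta_1)(\xi_2+\eta_2)$. Each factor has value and derivative $(1.6,0.88)$, $(1.3,0.34)$ or $(1,0)$. Since $uv$ is a non-edge, its ends are not both inner tips. Thus $Q_0'(1)\ge0.34-0.132>0.2$ and $Q_0(1)\le2.56+2.6<6$.

*Case $i\ge1$.* Put $\rho=f_i(1)\ge4.6$. By (8), the first term has value between $0.81\rho$ and $\rho$, and has $\lambda\ge1/2-8/45$. Its derivative is therefore at least $0.26\rho$. The terms involving $e_i$ or $z^i$ have nonnegative derivatives and total value at most $2.76$. Hence
$$Q_i'(1)\ge0.26\rho-0.132\ge0.2\rho,\qquad Q_i(1)\le\rho+5.36\le3\rho.$$
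This proves the claim.

In both cases $Q_i=O(i+1)$ and $Q_i(1)\ge0.81(i+1)$. Since $k\ge(m-2)/2$, equation (10) shows that the subtrees containing $uv$ omit on average
$$m/5+\gamma+\lambda(Q_i)+O(1/m)$$
vertices, uniformly in $u,v$. For large $m$ this exceeds (9). The remaining subtrees of $G_m+uv$ are exactly those of $G_m$, so $\mu(G_m+uv)<\mu(G_m)$. $\square$

## References

1. M. O. Albertson and D. M. Berman, The number of cut-vertices in a graph of given minimum degree, *Discrete Math.* 89 (1991).
2. I. Beaton and J. I. Brown, The average order of dominating sets of a graph, arXiv:2008.06531.
3. S. Cambie, J. Jooken and S. Wagner, On the extrema of the mean subtree order of graphs, arXiv:2508.20593.
4. S. Cambie, S. Wagner and H. Wang, On the maximum mean subtree order of trees, *European J. Combin.* 97 (2021).
5. B. Cameron and L. Mol, On the mean subtree order of graphs under edge addition, *J. Graph Theory* 96 (2021), 403–413.
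6. J. Chen, X. Jin, Z. Li and H. Ma, Subtree counts and the maximum mean subtree order, arXiv:2609.14355.
7. J. Chen and H. Ma, A proof of Vince's conjecture on the average order of connected induced subgraphs, arXiv:2610.27553.
8. J. Haslegrave, The number and average size of connected sets in graphs with degree constraints, *J. Graph Theory* (2022), doi:10.1002/jgt.22793; arXiv:2105.13332.
9. M. E. Kroeker, L. Mol and O. R. Oellermann, On the mean connected induced subgraph order of cographs, *Australas. J. Combin.* 71 (2018), 161–183.
10. A. Vince, The average size of a connected vertex set of a graph—explicit formulas and open problems, *J. Graph Theory* 97 (2021), 82–103.
11. A. Vince and H. Wang, The average order of a subtree of a tree, *J. Combin. Theory Ser. B* 100 (2010), 161–170.
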